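\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb}
\usepackage{stmaryrd}
\usepackage{times}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\FF{\mathbb{F}}
\def\RR{\mathbb{R}}
\def\sgn{\mathrm{sgn}}
\newcommand{\PConf}{\mathrm{PConf}}
\newcommand{\sfr}{\mathrm{sf}}

\begin{document}

\title{Liminal Reciprocity and Double Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hyde proved that the number $M_{d,n}(q)$ of monic irreducible polynomials of degree $d$ in $n$ variables over $\FF_q$ is a polynomial in $q$ which agrees modulo $q^{n+1}$ with $-M_{d,1}(q/(q-1))$. We prove this by adding up the degrees of all monic polynomials of degree $d$ in two ways. The count gives a linear recurrence which, modulo $q^{n+1}$, defines a geometric progression. The proof uses only unique factorization and M\"obius inversion, and needs no generating functions or sums over partitions. The same recurrence gives the exact rate of convergence as $n\to\infty$.
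\end{abstract}

\maketitle

\section{Introduction}

Fix a monomial ordering on $\FF_q[x_1,\ldots,x_n]$, call a polynomial \emph{monic} if its leading coefficient is $1$, and write $M_{d,n}(q)$ for the number of monic irreducibles of total degree $d$. In one variable Gauss's formula identifies this count with the \emph{necklace polynomial}
\begin{equation}
\label{eqn gauss}
    M_{d,1}(q) = \frac{1}{d}\sum_{e\mid d}\mu(d/e)q^e,
\end{equation}
$\mu$ being the M\"obius function. Hyde \cite{Hyde} discovered that the necklace polynomial comes back when the number of variables tends to infinity. Why should it?

Formula \eqref{eqn gauss} says that the divisor sums
\begin{equation}
\label{eqn L}
    L_{d,n}(q) := \sum_{j\mid d} jM_{j,n}(q)
\end{equation}
form the geometric progression $q,q^2,q^3,\ldots$ when $n=1$. Here is how $L_{2,n}(q)$ begins for a few values of $n$.

\begin{center}
\begin{tabular}{|c|l|}
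\hline
$n$ & $L_{2,n}(q)$\\
\hline
1 & $q^2$\\
\hline
2 & $-q^2+q^4+2q^5$\\
\hline
3 & $-q^2-2q^3-q^4+q^6+\ldots$\\
\hline
4 & $-q^2-2q^3-3q^4-2q^5-q^6+\ldots$\\
\hline
5 & $-q^2-2q^3-3q^4-4q^5-3q^6+\ldots$\\
\hline
\end{tabular}
\end{center}

The rows approach $-u^2$, where throughout the paper
\[
    u := \frac{1}{1-\frac{1}{q}} = -q-q^2-q^3-\cdots \in \ZZ\llbracket q\rrbracket.
\]
We will see that $L_{d,n}(q)\equiv -u^d \bmod q^{n+1}$ for all $d$ and $n$. The divisor sums are therefore geometric in the limit too, and M\"obius inversion turns this into the main theorem of \cite{Hyde}.

\begin{thm}[{Hyde \cite[Thm. 1.1]{Hyde}}]
\label{thm main}
For all $d,n\geq 1$ the count $M_{d,n}(q)$ is a polynomial in $q$ with rational coefficients, and in $\QQ\llbracket q\rrbracket$ it satisfies
\[
    M_{d,n}(q)\equiv M_{d,\infty}(q) \bmod q^{n+1},
    \qquad\text{where}\qquad
    M_{d,\infty}(q) := -\frac{1}{d}\sum_{e\mid d}\mu(d/e)u^e.
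\]
Hence, as $n\to\infty$, it converges coefficientwise to the rational function
\[
    M_{d,\infty}(q) = -M_{d,1}\Big(\tfrac{1}{1-\frac{1}{q}}\Big).
\]
\end{thm}

Hyde named the last identity \emph{liminal reciprocity}. The purpose of this paper is the short proof of Theorem \ref{thm main} in Section \ref{sec count}. That section is self-contained and proves \eqref{eqn gauss} as well. The remaining results of this introduction are supplements, proved in Section \ref{sec consequences}. The first of them finds the best possible modulus in the theorem.

\begin{prop}
\label{prop rate}
Let $n\geq 2$, and let $r$ be the quotient of $d$ by its largest squarefree divisor. The lowest power of $q$ occurring in $M_{d,n}(q)-M_{d,\infty}(q)$ is $q^{n+\max(1,r-1)}$.
\end{prop}

\subsection{Reciprocity for factorization types}
The degrees of the irreducible factors of a polynomial of degree $d$, listed with multiplicity, form a partition $\lambda\vdash d$, its \emph{factorization type}. Let $T_{\lambda,n}(q)$ count the monic polynomials of type $\lambda$ in $n$ variables, and let $T_{\lambda,n}^\sfr(q)$ count the squarefree ones among them. Write $\ell(\lambda)$ for the number of parts of $\lambda$.

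\begin{cor}[{cf. \cite[Thm. 1.2]{Hyde}}]
\label{cor type}
Both counts are polynomials in $q$, and modulo $q^{n+1}$,
\[
    T_{\lambda,n}(q)\equiv(-1)^{\ell(\lambda)}T_{\lambda,1}^\sfr(u),
    \qquad
    T_{\lambda,n}^\sfr(q)\equiv(-1)^{\ell(\lambda)}T_{\lambda,1}(u).
\]
\end{cor}

\subsection{First moments of squarefree statistics}
A \emph{factorization statistic} is a function $F$ of the factorization type. We regard it as a class function on $S_d$, and write $\langle F,G\rangle=\frac{1}{d!}\sum_{\tau\in S_d}F(\tau)G(\tau)$. Let $\PConf_d(\RR^3)$ be the space of ordered $d$-tuples of distinct points of $\RR^3$, and let $\psi_d^j$ be the character of $S_d$ on $H^{2j}(\PConf_d(\RR^3),\QQ)$. An earlier theorem of Hyde \cite[Thm. 1.1]{HydeConf} states that for every $F$,
\begin{equation}
\label{eqn univariate}
    \sum_{\lambda\vdash d}F(\lambda)T_{\lambda,1}(q)=\sum_{j=0}^{d-1}\langle F,\psi_d^j\rangle q^{d-j}.
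\end{equation}
We use this result only for the next corollary, where it plays the same role as in \cite{Hyde}.

\begin{cor}[{cf. \cite[Thm. 1.4]{Hyde}}]
\label{cor moment}
Let $\sgn_d$ be the sign character and put $\sigma_d^k=\sum_{j=k}^{d-1}\binom{j}{k}\sgn_d\,\psi_d^j$. Every factorization statistic $F$ satisfies
\[
    \sum_{\lambda\vdash d}F(\lambda)T_{\lambda,n}^\sfr(q)\equiv
    \frac{1}{(1-q)^d}\sum_{k=0}^{d-1}(-1)^k\langle F,\sigma_d^k\rangle q^{d-k} \bmod q^{n+1}.
\]
\end{cor}

Letting $n\to\infty$ in the two corollaries gives the statements in \cite{Hyde}.

\subsection{Related work}
Hyde's proof of Theorem \ref{thm main} in \cite[Sec. 2]{Hyde} has four stages.
\begin{enumerate}
    \item Polynomiality comes from a nonlinear recursion with one term for each partition of $d$, found also in \cite{Bodin1, HouMullen}.
    \item A second induction on that recursion shows that the limit exists and is rational.
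    \item The limit is identified by comparing an Euler product, whose exponents are power series in $q$, with the cyclotomic identity. This relies on the uniqueness of such exponents, for which see \cite[Sec. 1]{HydeEuler}.
    \item Comparing the products again modulo $q^{n+1}$ gives the rate of convergence.
\end{enumerate}
We replace these four stages by one linear recurrence. We keep Hyde's observation \eqref{eqn P mod} about the number of all monic polynomials, which he makes in stage (4).

Exact formulas for $M_{d,n}(q)$, obtained by expanding the logarithm of an Euler product, are given by Bodin \cite{Bodin2} and by von zur Gathen, Viola, and Ziegler \cite{GVZ}. Asvin G and O'Desky \cite{GO} give plethystic and motivic versions, and Chen \cite{Chen} proves a cohomological analog of Hyde's convergence. One could also deduce Theorem \ref{thm main} by deriving such an exact formula and then inserting \eqref{eqn P mod}. We reduce modulo $q^{n+1}$ before solving for anything, so that the product, its logarithm, and the exact formula are all unnecessary.

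The recurrence itself, Lemma \ref{lem count}, is classical. It is the polynomial form of Chebyshev's method of factoring $N!$, and is a standard tool for additive arithmetical semigroups \cite{KZ}. To our recollection it appears for several variables already in Carlitz \cite{Carlitz}, who studied the size of $M_{d,n}(q)$. It can also be read off from the logarithmic derivative of the Euler product, so the arithmetic behind our proof is the same as that behind Hyde's. Our contribution is to notice that this elementary count yields every assertion of Theorem \ref{thm main} at once. We know of no earlier source for this argument or for Proposition \ref{prop rate}.

\section{Counting polynomial factors}
\label{sec count}

Fix $n\geq 1$ and abbreviate $L_d=L_{d,n}(q)=\sum_{j\mid d}jM_{j,n}(q)$. Let $P_k$ be the number of monic polynomials of degree $k$, so that $P_0=1$, and let $b_k$ be the number of monomials of degree at most $k$. Each nonzero polynomial has exactly one monic scalar multiple, so for $k\geq 1$,
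\begin{equation}
\label{eqn P}
    P_k=\frac{q^{b_k}-q^{b_{k-1}}}{q-1}=\sum_{b_{k-1}\leq i<b_k}q^i.
\end{equation}
Thus $P_k$ is given by a polynomial in $\ZZ[q]$. Since $b_0=1$ and $b_1=n+1$, in $\ZZ\llbracket q\rrbracket$ we have
\begin{equation}
\label{eqn P mod}
    P_1\equiv -u, \qquad P_2\equiv P_3\equiv\cdots\equiv 0 \pmod{q^{n+1}}.
\end{equation}

\begin{lemma}
\label{lem count}
For every $d\geq 1$ and every finite field $\FF_q$,
\begin{equation}
\label{eqn count}
    dP_d=L_d+P_1L_{d-1}+P_2L_{d-2}+\cdots+P_{d-1}L_1.
\end{equation}
\end{lemma}

\begin{proof}
Give each power $p^i$, with $p$ monic irreducible and $i\geq 1$, the weight $\deg p$. By unique factorization, the degree of a monic polynomial $f$ is the total weight of the powers dividing $f$. Sum this over all monic $f$ of degree $d$, obtaining $dP_d$. A power of degree $e\leq d$ is counted $P_{d-e}$ times, once for each monic cofactor. The powers of degree $e$ have total weight $L_e$, since there is exactly one for each $p$ whose degree divides $e$.
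\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
In \eqref{eqn count} the coefficient of $L_d$ is $1$. By induction each $L_d$ is therefore given by a polynomial in $\ZZ[q]$, and these polynomials satisfy \eqref{eqn count}. Reduce that identity modulo $q^{n+1}$. By \eqref{eqn P mod} it becomes
\[
    L_1\equiv -u, \qquad L_d\equiv uL_{d-1}\quad(d\geq 2),
\]
so $L_d\equiv -u^d$. M\"obius inversion now shows that $M_{d,n}(q)$ is a polynomial and that
\begin{equation}
\label{eqn mobius}
    M_{d,n}(q)=\frac{1}{d}\sum_{e\mid d}\mu(d/e)L_e\equiv-\frac{1}{d}\sum_{e\mid d}\mu(d/e)u^e \bmod q^{n+1}.
\end{equation}
This is the asserted congruence, and it implies convergence. Finally, when $n=1$ we have $P_k=q^k$, and the unique solution of \eqref{eqn count} is $L_e=q^e$. The equality in \eqref{eqn mobius} is then \eqref{eqn gauss}, whence $M_{d,\infty}(q)=-M_{d,1}(u)$.
\end{proof}

\section{Liminal types, moments, and error terms}
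\label{sec consequences}

The two corollaries follow from Theorem \ref{thm main} by Hyde's arguments, which we include for completeness.

\begin{proof}[Proof of Corollary \ref{cor type}]
Suppose $\lambda$ has $m_j$ parts equal to $j$. Choosing the irreducible factors of each degree, with or without repetition, gives
\[
    T_{\lambda,n}(q)=\prod_j\binom{M_{j,n}(q)+m_j-1}{m_j},
    \qquad
    T_{\lambda,n}^\sfr(q)=\prod_j\binom{M_{j,n}(q)}{m_j}.
\]
These are polynomials over $\QQ$ in the $M_{j,n}(q)$. Modulo $q^{n+1}$ we may replace $M_{j,n}(q)$ by $-M_{j,1}(u)$. The substitution $x\mapsto -x$ interchanges $\binom{x}{m}$ and $\binom{x+m-1}{m}$ up to the sign $(-1)^m$, and the signs multiply to $(-1)^{\ell(\lambda)}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor moment}]
We have $(-1)^{\ell(\lambda)}=(-1)^d\sgn_d(\lambda)$. Apply Corollary \ref{cor type}, and then the polynomial identity \eqref{eqn univariate} with $\sgn_d F$ in place of $F$ and $u$ in place of $q$. This gives
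\[
    \sum_{\lambda\vdash d}F(\lambda)T_{\lambda,n}^\sfr(q)\equiv
    \sum_{j=0}^{d-1}\langle F,\sgn_d\,\psi_d^j\rangle(-1)^du^{d-j} \bmod q^{n+1}.
\]
To finish, substitute
\[
    (-1)^du^{d-j}=\frac{q^d}{(1-q)^d}\Big(1-\frac{1}{q}\Big)^j
    =\frac{1}{(1-q)^d}\sum_{k=0}^j(-1)^k\binom{j}{k}q^{d-k}
\]
and exchange the two sums.
\end{proof}

\subsection{The first unstable coefficient}
The exact rate of convergence comes from keeping the lowest term that was discarded in Section \ref{sec count}. Below, $O(q^m)$ denotes an element of $q^m\ZZ\llbracket q\rrbracket$.

\begin{proof}[Proof of Proposition \ref{prop rate}]
As $n\geq 2$, there are at least two monomials of each positive degree, so $b_{k-1}\geq n+k$ for $k\geq 3$. By \eqref{eqn P},
\[
    P_1=q+O(q^2),\qquad P_2=q^{n+1}+O(q^{n+2}),\qquad P_k=O(q^{n+k})\quad(k\geq 3).
\]
In particular $P_k=O(q^{k+1})$ for $k\geq 2$, and induction in \eqref{eqn count} gives $L_e=-(-q)^e+O(q^{e+1})$.

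Put $D_e=L_e+u^e$. Then $D_1=P_1+u=-q^{n+1}+O(q^{n+2})$. For $e\geq 2$, substituting $P_1=D_1-u$ in \eqref{eqn count} gives
\[
    D_e=uD_{e-1}-D_1L_{e-1}+eP_e-\sum_{k=2}^{e-1}P_kL_{e-k}.
\]
Hence $D_2=2q^{n+1}+O(q^{n+2})$, while for $e\geq 3$,
\[
    D_e=uD_{e-1}-P_2L_{e-2}+O(q^{n+e})=uD_{e-1}+(-1)^eq^{n+e-1}+O(q^{n+e}).
\]
Since $u=-q+O(q^2)$, induction yields
\[
    D_e=(-1)^ee\,q^{n+e-1}+O(q^{n+e})\qquad(e\geq 2).
\]

By \eqref{eqn mobius} we have $d\big(M_{d,n}(q)-M_{d,\infty}(q)\big)=\sum_{e\mid d}\mu(d/e)D_e$, and the least divisor $e$ with $\mu(d/e)\neq 0$ is $r$. If $r\geq 2$, the lowest term of the sum is therefore $\mu(d/r)(-1)^rr\,q^{n+r-1}$. If $r=1$, every summand is $O(q^{n+1})$ and only $e=1,2$ can contribute to $q^{n+1}$. Its coefficient is $-\mu(d)$ for odd $d$ and $-\mu(d)+2\mu(d/2)=-3\mu(d)$ for even $d$. Both are nonzero because $d$ is squarefree.
\end{proof}

\subsection{Example}
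The first three cases of \eqref{eqn count} give
\[
    L_1=P_1,\qquad L_2=2P_2-P_1^2,\qquad L_3=3P_3-3P_1P_2+P_1^3.
\]
Modulo $q^{n+1}$ only the powers of $P_1\equiv -u$ remain. Thus $M_{3,n}(q)=\frac{1}{3}(L_3-L_1)$ tends to
\[
    \tfrac{1}{3}(u-u^3)=-\tfrac{1}{3}q-\tfrac{1}{3}q^2+\tfrac{2}{3}q^4+\tfrac{5}{3}q^5+3q^6+\tfrac{14}{3}q^7+\ldots,
\]
and for $n\geq 2$ the error begins with $\frac{1}{3}q^{n+1}$. Both facts agree with the table of $M_{3,n}(q)$ in the introduction of \cite{Hyde}.

\end{document}
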